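\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\cid}{cid}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Extending morphisms in flat fibrations]{A sharp criterion for extending morphisms from open subsets of flat fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
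\subjclass[2020]{14A10, 14D06, 14B25, 13A35}
\keywords{Extending a morphism, Zariski's main theorem, fiberwise birational morphism, purity, complete intersection defect}

\begin{abstract}
Kanev proved that a finite, fiberwise birational morphism onto a smooth family over a reduced base is an isomorphism. We extend this to flat families with geometrically normal fibers and to morphisms which are not assumed finite. Finiteness is needed only on a general fiber and, over the singular points of the other fibers, in codimension at most $\delta+1$, where $\delta$ is the complete intersection defect of the family. This bound is optimal for every $\delta$. The proof rests on a purity theorem for non-finite morphisms to arbitrary Noetherian local schemes, valid in all characteristics.
\end{abstract}

\maketitle

\section*{Introduction}

By Zariski's main theorem, a rational map from a normal variety to a complete one is a morphism as soon as the closure of its graph has finite fibers over the source. The total space of a family of normal varieties over a singular base need not be normal, so the theorem does not apply to it. Kanev \cite{Ka} showed that the conclusion nevertheless holds for smooth families, provided the map is defined on a fiberwise dense open set. He deduced this from a theorem on finite, fiberwise birational morphisms over Noetherian local rings \cite[Theorem~3]{Ka}. Two assumptions limit these results: the fibers must be nonsingular, and finiteness must be known at every point of every fiber. We remove the first assumption and determine how much of the second is needed.

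Let $h:Y\to S$ be a flat morphism of varieties whose nonempty fibers have pure dimension $d$. We say that $h$ has \emph{defect at most $\delta$} if $Y$ is covered by open sets each of which is $S$-isomorphic to the zero set of $N-d+\delta$ regular functions on a variety smooth over $S$ of some relative dimension $N$. Local equations of a fiber lift to local equations of $Y$ by flatness. So one may take $\delta=0$ if the fibers are local complete intersections.

\begin{theorem}\label{t1}
Let $X$, $Y$ and $S$ be varieties over an algebraically closed field. Let $h:Y\to S$ be a flat morphism of defect at most $\delta$ whose nonempty fibers are normal of pure dimension $d\geq1$. Let $U\subset Y$ be an open set which is dense in every fiber. Let $f:X\to Y$ be a morphism such that $f^{-1}(U)$ is dense in $X$ and $f^{-1}(U)\to U$ is an isomorphism. Denote by $E\subset X$ the closed set of points at which $f$ is not quasi-finite. Suppose that:
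\begin{enumerate}
\item[(a)] $E_s=\emptyset$ for all $s$ in a dense open subset of $S$;
\item[(b)] $\dim E_s\leq d-1$ for every $s\in S$;
\item[(c)] $\dim\bigl(E_s\cap f^{-1}(\Sing Y_s)\bigr)\leq d-\delta-2$ for every $s\in S$.
\end{enumerate}
Then $f$ is an open embedding. If the fibers of $h$ are local complete intersections, then Condition~\textup{(c)} may be omitted in each of the following cases:
\begin{enumerate}
\item[(1)] $\dim\Sing Y_s\leq d-4$ for every $s\in S$;
\item[(2)] $f$ is projective and $\dim\Sing Y_s\leq d-3$ for every $s\in S$.
\end{enumerate}
\end{theorem}

Applied to the closure of a graph, this gives a necessary and sufficient condition for extending a morphism.

\begin{theorem}\label{t2}
Let $h:Y\to S$ and $U$ be as in Theorem~\ref{t1}. Let $P\to S$ be a proper morphism of varieties and $\varphi:U\to P$ an $S$-morphism. Let $X\subset Y\times_SP$ be the closure of the graph of $\varphi$, with projection $f:X\to Y$. Then $\varphi$ extends to an $S$-morphism $Y\to P$, necessarily unique, if and only if $f$ satisfies Conditions~\textup{(a)}, \textup{(b)} and \textup{(c)}. If $h$ is smooth, and more generally in Cases~\textup{(1)} and \textup{(2)} of Theorem~\ref{t1}, Conditions~\textup{(a)} and \textup{(b)} suffice.
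\end{theorem}

Theorem~2 of \cite{Ka} is the case where $h$ is smooth and $E=\emptyset$. Even for smooth $h$ the present hypothesis is weaker, since it allows $f$ a priori to contract divisors in the special fibers. None of the bounds in (b), (c), (1) and (2) can be raised.

Both results follow from Theorem~\ref{main}, which concerns arbitrary local flat homomorphisms of Noetherian local rings and contains \cite[Theorem~3]{Ka}. For finite $f$ its proof is a short depth argument, in the spirit of \cite{Ko1} and \cite{Ka}. In the language of \cite{Ko2} it shows that $Y\setminus U\subset Y$ is a normal pair. The main task is to prove that $f$ is quasi-finite, and for this we pass to a discrete valuation ring. In Cases~(1) and (2) one can then use van der Waerden's argument \cite[21.12.12]{EGA4} together with Grothendieck's theorems on factoriality \cite[XI]{SGA2}.

The general case requires a new purity theorem, Theorem~\ref{purity}. It says that a morphism of finite type is quasi-finite at every generic point of its non-\'etale locus which has codimension at least $\delta+3$, where $\delta$ is the set-theoretic complete intersection defect of the target. The closest earlier results are the following. For \emph{finite} morphisms to singular targets, purity theorems are due to Grothendieck \cite[X, 3.4]{SGA2}, Faltings \cite{Fa} and Cutkosky \cite{Cu}. For non-finite morphisms to \emph{regular} targets, purity was proved by Gabber (see \cite[2.4]{Zo}), and Zelich \cite{Ze} recently strengthened it. K\"allstr\"om \cite{Kal} gave bounds for non-finite morphisms to singular targets which depend also on the singularities of the source. In Theorem~\ref{purity} there is no condition on the singularities of the source, on the characteristic, or on excellence.

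Its proof compares the growth of certain lengths under the Frobenius map. This kind of argument goes back to Peskine and Szpiro \cite{PS}. The Frobenius map is applied to local Picard groups in \cite{DLM} and \cite{BdJ}, and the latter paper also reaches characteristic zero by approximation and reduction modulo $p$. The idea of lifting $p^\nu$-th powers to thickenings in mixed characteristic, which we use in Lemma~\ref{thick}, is found in \cite{Wi}.

Section~\ref{s1} contains Theorem~\ref{main} and the purity theorem. In Section~\ref{s2} we deduce Theorems~\ref{t1} and \ref{t2}. Section~\ref{s3} gives examples which show that the bounds are optimal.

\medskip\noindent
\emph{Notation.} Varieties are reduced separated schemes of finite type over an algebraically closed field, and may be reducible. In Theorems~\ref{t1} and \ref{t2}, $s$ runs over closed points. A subscript $s$ denotes the fiber over $s$. We set $\dim\emptyset=-\infty$. The residue field at a point $x$ is $k(x)$, and the completion of a local ring $O$ is $\hat O$. The codimension of a point is the dimension of its local ring.

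\section{The main theorem}\label{s1}

Let $O$ be a Noetherian local ring. Its \emph{complete intersection defect} $\cid O$ is the least $\delta$ such that $\hat O=Q/I$, where $Q$ is a complete regular local ring and $I$ is generated by $\dim Q-\dim O+\delta$ elements. If we only require $I$ to have the same radical as an ideal generated by that many elements, we obtain a number $\df O\leq\cid O$. By \cite[\S3]{Av}, $\cid$ does not increase under localization, and for a local flat homomorphism $O\to O'$ with closed fiber $\bar O'$ one has $\cid O'=\cid O+\cid\bar O'$.

Let $(A,\fm)\to(R,\fn)$ be a local flat homomorphism of Noetherian local rings. Let $h:Y=\Spec R\to S=\Spec A$ be the associated morphism, and let $y_0$ and $s_0$ be the closed points. Let $\Sigma$ be the set of $y\in Y_{s_0}$ such that $\OO_{Y_{s_0},y}$ is not geometrically regular over $k(\fm)$. For $y\in\Sigma$ put
\[
\delta(y)=\cid\OO_{Y_{s_0},y}.
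\]
A second choice is allowed if $\OO_{Y,y}=Q/I$, where $Q$ is a local ring of a smooth $A$-algebra and $I$ is generated up to radical by $m$ elements. In that case one may put instead $\delta(y)=m-\dim Q+\dim\OO_{Y,y}$.

\begin{theorem}\label{main}
With this notation, suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $A$ and $R/\fm R$ are reduced, and $R\otimes_Ak(\fp)$ is normal for every minimal prime $\fp$ of $A$;
\item[(b)] $\hat A$ is reduced and $R/\fm R$ is geometrically normal over $k(\fm)$.
\end{enumerate}
Let $f:X\to Y$ be a separated morphism of finite type such that:
\begin{enumerate}
\item[(i)] $y_0\in f(X)$;
\item[(ii)] there is an open set $U\subset Y$, containing the generic points of $Y_{s_0}$, such that $f^{-1}(U)$ is dense in $X$ and $f^{-1}(U)\to U$ is an isomorphism.
\end{enumerate}
Then $Y$ is reduced, and $X_{\red}\to Y$ is an isomorphism if $f$ is quasi-finite at some point over $y_0$.

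If $R/\fm R$ is geometrically normal over $k(\fm)$, then $X_{\red}\to Y$ is an isomorphism if and only if:
\begin{enumerate}
\item[(iii)] $X_{s_0}$ is irreducible;
\item[(iv)] $X_s\to Y_s$ is quasi-finite for at least one point $s\in S$;
\item[(v)] $f$ is quasi-finite at every $x\in f^{-1}(\Sigma)$ with $\dim\OO_{X_{s_0},x}\leq\delta(f(x))+1$.
\end{enumerate}
If moreover $R/\fm R$ is a complete intersection, then \textup{(v)} may be omitted in each of the following cases:
\begin{enumerate}
\item[(1)] $\Sigma$ has no point of codimension $\leq3$ in $Y_{s_0}$;
\item[(2)] $f$ is projective, and $f^{-1}(y)$ is finite for every $y\in\Sigma$ of codimension $2$ in $Y_{s_0}$.
\end{enumerate}
\end{theorem}

Let us compare this with \cite[Theorem~3]{Ka}. There $A$ is reduced, the closed and generic fibers of $h$ are regular, $k(\fn)$ is separable over $k(\fm)$, and $f$ is finite and surjective. So (a) and (i) hold. The remaining assumptions there imply (ii). Indeed, at the generic point $\zeta$ of $Y_{s_0}$ they say that $\OO_{Y,\zeta}\to(f_*\OO_X)_\zeta$ is bijective modulo $\fm$ and has $A$-flat target, so it is bijective by Nakayama's lemma. They also say that every component of $X$ contains the point over $\zeta$.

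In that situation $\Sigma=\emptyset$ by \cite[\S28]{Ma2}, so (v) is void. Thus, under (i)--(iii), the finiteness of $f$ can be replaced by (iv). Furthermore, \cite{Ka} drops the hypothesis on the generic fibers when $A$ is a $G$-ring. By (b) it is enough that $\hat A$ be reduced, and no weaker condition on $A$ will do (Example~\ref{e4}).

\begin{proof}[Start of proof of Theorem \ref{main}]
Put $k=k(\fm)$ and $R_0=R/\fm R$.

\emph{Step 1. Base change to a discrete valuation ring.}
A Noetherian local domain which is not a field is dominated by a discrete valuation ring with the same fraction field and with finitely generated residue field extension. To obtain one, blow up the maximal ideal, localize at a generic point of the exceptional divisor, and apply the Krull--Akizuki theorem \cite[Theorem~11.7]{Ma2}.

Suppose $R_0$ is geometrically normal. Let $A\to D$ be a local homomorphism to a discrete valuation ring with uniformizer $\pi$, whose residue field $k'$ is finitely generated over $k$. The ring $(R\otimes_AD)/(\pi)=R_0\otimes_kk'$ is Noetherian and normal. For a prime $\fn'$ of this ring let $R'=R'(D,\fn')$ be the $\pi$-adic completion of $(R\otimes_AD)_{\fn'}$. Then
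\begin{equation}\label{eq1}
R'/\pi^jR'=(R\otimes_AD/\pi^jD)_{\fn'}\qquad(j\geq1).
\end{equation}
Since $R\otimes_AD$ is flat over $D$, the $\pi$-adic graded ring of $R'$ is a polynomial ring over the normal local domain $(R_0\otimes_kk')_{\fn'}$. Hence $R'$ is a Noetherian local ring, flat over $D$, and it is a normal domain by \cite[Theorem~34]{Ma1}.

\emph{Step 2. The quasi-finite case.}
The ring $R_0$ is reduced and $U$ contains its minimal primes. By prime avoidance there is $t\in R$, a nonzerodivisor on $R_0$, with $\Spec R[1/t]\subset U$. By \cite[Corollary to Theorem~22.5]{Ma2}, $t$ is a nonzerodivisor on $R$ and all the rings $R/t^aR$ are flat over $A$.

We claim that there is a family of normal $R$-algebras $R'$, on which $t$ is a nonzerodivisor, with the following property.
\begin{enumerate}
\item[$(*)$] If $\fb\subset R$ is an ideal with $R/\fb$ flat over $A$, and the image of $u\in R$ lies in $\fb R'$ for every $R'$, then $u\in\fb$.
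\end{enumerate}
Under (a) take the localizations $R\otimes_Ak(\fp)$ with $\fp$ minimal. Then $(*)$ follows by tensoring the injection $A\to\prod k(\fp)$ with $R/\fb$.

Under (b) we may assume that $A$ is not a field, since otherwise (a) holds. For each minimal prime $\fp_i$ of $\hat A$ choose a discrete valuation ring $(D_i,\pi_i)$ dominating $\hat A/\fp_i$ as in Step~1. Take all the rings $R'(D_i,\fn')$. The element $t$ is nonzero in each of them, because it is a nonzerodivisor modulo $\pi_i$. Let $\fa_j$ be the kernel of $A\to\prod_iD_i/\pi_i^jD_i$. The map $\hat A\to\prod_iD_i$ is injective, so by Chevalley's lemma \cite[Exercise~8.7]{Ma2} every power of $\fm$ contains some $\fa_j$. For $M=R/\fb$, flatness gives an injection
\[
M/\fa_jM\longrightarrow\prod_iM\otimes_AD_i/\pi_i^jD_i .
\]
By \eqref{eq1} the image of $u$ on the right vanishes at every prime, so it is zero. Hence $u\in\fb+\fm^lR$ for every $l$, and $u\in\fb$. The claim is proved.

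Taking $\fb=0$ we see that $R$ is reduced. If $u/t^a$ is integral over $R$, then it lies in every $R'$, and $(*)$ gives $u\in t^aR$. So $R$ is integrally closed in $R[1/t]$. By (ii) one has $R\subset\Gamma(X_{\red},\OO)\subset R[1/t]$. Thus $Y$ is its own normalization in $X_{\red}$. By Zariski's main theorem \cite[Tag~03GW]{St}, the quasi-finite locus of $X_{\red}\to Y$ is the preimage of an open set $Y^\circ\subset Y$ and maps isomorphically onto $Y^\circ$. If this locus contains a point over $y_0$, then $Y^\circ=Y$. This proves the first assertion.

\emph{Step 3. The exceptional set.}
From now on $R_0$ is geometrically normal. Conditions (iii)--(v) are clearly necessary. Suppose that (iii) and (iv) hold. By Step~2 it suffices to show that $f^{-1}(y_0)$ is finite, so we may assume that the point $s=\fp$ in (iv) is not $s_0$. Choose $D$ dominating $A/\fp$ as in Step~1, and choose $\fn'$ over $\fn$. Put
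\[
Y'=\Spec R',\qquad Y'_0=\Spec R'/\pi R'.
\]
The morphism $Y'_0\to Y_{s_0}$ is flat and local, and $Y'\setminus Y'_0$ maps into $Y_s$.

The preimage of $U$ in $X\times_YY'$ is isomorphic to a nonempty open subset of $Y'$. Let $X'$ be its closure, with the reduced structure. Then $X'$ is integral and $f':X'\to Y'$ is birational. The scheme $X'_0=X\times_YY'_0$ is flat over $X_{s_0}$. Its generic points therefore map to the generic point of $X_{s_0}$, which lies over $U$. Hence $X'_0$ is, as a set, the zero locus of $\pi$ on $X'$.

Let $x'\in X'_0$, and let $y'$, $x$, $y$ be its images in $Y'$, $X$, $Y$. By flatness
\begin{equation}\label{eq2}
\dim\OO_{X',x'}\geq\dim\OO_{X_{s_0},x}+1,\qquad
\dim\OO_{Y',y'}\geq\dim\OO_{Y_{s_0},y}+1 .
\end{equation}
The ring $\OO_{Y',y'}/(\pi)$ is a localization of $\OO_{Y_{s_0},y}\otimes_kk'$. Hence $\OO_{Y',y'}$ is regular if $y\notin\Sigma$. The local rings of $k(y)\otimes_kk'$ are complete intersections, so also
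\begin{equation}\label{eq3}
\cid\OO_{Y',y'}=\cid\OO_{Y_{s_0},y}.
\end{equation}

Let $E\subset X'$ be the closed set where $f'$ is not quasi-finite. Since $Y'$ is normal, $f'$ is a local isomorphism outside $E$. By (iv) one has $E\subset X'_0$. A point $x'\in X'_0$ lies in $E$ exactly when $f$ is not quasi-finite at $x$. In that case $x$ is not the generic point of $X_{s_0}$, so $E$ has codimension at least $2$ in $X'$ by \eqref{eq2}. We have to prove that $E=\emptyset$.

We shall use the following observation.
\begin{enumerate}
\item[$(\dagger)$] If $J\subset\OO_{Y',y'}$ is a proper ideal of height $\geq2$, then $J\OO_{X',x'}$ is not principal.
\end{enumerate}
Otherwise a minimal prime over $J\OO_{X',x'}$ would be a point of codimension one of $X'$. It would lie outside $E$, so its image would be a prime of height one containing $J$.

It follows that \emph{$\OO_{Y',y'}$ is not factorial if $x'\in E$}. Indeed, suppose it is factorial, and write an element of $\OO_{X',x'}$ as $a/b$ with $a,b\in\OO_{Y',y'}$ coprime. Then $(a,b)\OO_{X',x'}=b\OO_{X',x'}$, so $(a,b)$ is the unit ideal by $(\dagger)$, and $b$ is a unit. Thus $\OO_{X',x'}=\OO_{Y',y'}$ and $x'\notin E$. In particular $E$ lies over $\Sigma$.

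\emph{Step 4. Cases \textup{(1)} and \textup{(2)}.}
Here $R'$ is a complete intersection by \eqref{eq3}.

In Case~(1), every prime of height $\leq3$ of the Cohen--Macaulay ring $R'$ is contained in a prime $y'\in Y'_0$ of height $\leq4$. By \eqref{eq2} the image of $y'$ is not in $\Sigma$, so $\OO_{Y',y'}$ is regular. Thus $R'$ is a complete intersection which is regular in codimension $\leq3$. Such a ring is factorial \cite[XI, 3.14]{SGA2}, hence $E=\emptyset$.

In Case~(2), suppose $E\neq\emptyset$. Let $y'$ be a generic point of the closed set $f'(E)$, and put $O=\OO_{Y',y'}$. Then $y\in\Sigma$ and $f^{-1}(y)$ is infinite. By geometric normality $\Sigma$ has no point of codimension $\leq1$. So $y$ has codimension $\geq3$ in $Y_{s_0}$, and $\dim O\geq4$. Every line bundle on the punctured spectrum of a complete intersection of dimension $\geq4$ is trivial \cite[XI, 3.13]{SGA2}. Now $X'\times_{Y'}\Spec O$ is closed in some $\mathbb P^l_O$, and $f'$ is an isomorphism over the punctured spectrum of $O$. So this scheme is the closure of the graph of a map $(a_0:\dots:a_l)$, where the $a_i\in O$ have no common zero on the punctured spectrum. The ideal $(a_0,\dots,a_l)$ becomes locally principal on the closure of the graph, so it is the unit ideal by $(\dagger)$. Then $f'$ is an isomorphism over $\Spec O$, a contradiction.
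\renewcommand{\qedsymbol}{}
\end{proof}

It remains to deduce $E=\emptyset$ from (v). This is the purpose of the following purity theorem.

\begin{theorem}\label{purity}
Let $R$ be a Noetherian local ring, $f:X\to\Spec R$ a morphism of finite type, and $x$ a point of the closed fiber. Suppose that $f$ is \'etale at every proper generization of $x$ and that
\[
\dim\OO_{X,x}\geq\df R+3 .
\]
Then $f$ is quasi-finite at $x$.
\end{theorem}

If in addition $R$ is a complete intersection and $\depth\OO_{X,x}\geq2$, then $f$ is even \'etale at $x$, by Grothendieck's theorem \cite[X, 3.4]{SGA2} applied to the henselizations. So a morphism of finite type from an $S_2$ scheme to a local complete intersection is \'etale if it is \'etale in codimension $\leq2$.

The proof uses infinitesimal thickenings of $X$. These exist, up to a homeomorphism, when the residue characteristic is positive.

\begin{lemma}\label{thick}
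Let $(P,\fm)$ be a Noetherian local ring of residue characteristic $p>0$, and let $I^2\subset I'\subset I$ be ideals. Let $B$ be a finitely generated $P/I$-algebra which is \'etale outside $V(\fm)$ and has no $\fm$-torsion. Then there are a finitely generated $P/I'$-algebra $B'$, \'etale outside $V(\fm)$ and without $\fm$-torsion, and a finite homomorphism of $P$-algebras $B'\to B$ such that $\Spec B\to\Spec B'$ is a homeomorphism and $B'/IB'\to B$ is an isomorphism outside $V(\fm)$.
\end{lemma}

\begin{proof}
Let $U=\Spec B\setminus V(\fm)$, so that $B\subset\Gamma(U,\OO_U)$. Let $U'$ be the \'etale $P/I'$-scheme which lifts $U$ \cite[18.1.2]{EGA4}. The ideal $\mathcal N=I\OO_{U'}$ has square zero, and the connecting homomorphism
\[
\partial:B\longrightarrow H^1(U,\mathcal N)
\]
is a $P$-linear derivation. For $z\in\fm$ the open set $U_z=\Spec B[1/z]$ is affine, so every element of $H^1(U,\mathcal N)$ is killed by a power of $\fm$. Since $B$ is finitely generated, $\fm^\nu\partial B=0$ for some $\nu$. As $p\in\fm$, the subalgebra $B^\circ=\ker\partial$ contains $\fm^\nu B$ and all $b^{p^\nu}$ with $b\in B$. Hence $B$ is finite over $B^\circ$, and $B^\circ$ is finitely generated by the Artin--Tate lemma. The finite surjection $\Spec B\to\Spec B^\circ$ is an isomorphism outside $V(\fm)$ and is injective over $V(p)$. So it is a homeomorphism.

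Let $B'\subset\Gamma(U',\OO_{U'})$ be the $P$-algebra generated by lifts of finitely many generators of $B^\circ$. The map $B'\to B^\circ$ is surjective with nilpotent kernel. For $z\in\fm$ the map $B'[1/z]\to\Gamma(U'_z,\OO_{U'})$ is injective. It is surjective modulo the nilpotent ideal generated by $I$, hence bijective. So $B'$ has all the stated properties.
\end{proof}

\begin{proposition}\label{prop}
Let $Q$ be a complete regular local ring of dimension $N$ with residue field $k$, and let $I$ be a proper ideal generated up to radical by $m$ elements. Let $X\to\Spec Q/I$ be of finite type, and let $x$ be a point of the closed fiber with $\dim\OO_{X,x}>0$. Suppose the morphism is \'etale at every proper generization of $x$. Let $e$ be the transcendence degree of $k(x)$ over $k$. If $e\leq N-m-3$, then $e=0$.
\end{proposition}

\begin{proof}
Points at which a morphism is \'etale are closed in their fibers, so $x$ is a generic point of the closed fiber. After shrinking $X$ we may assume that it is affine and \'etale outside the closed fiber.

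\emph{Step 1. Reduction to positive residue characteristic.}
Suppose that $k$ has characteristic zero and $e>0$. We construct a counterexample in positive characteristic with the same $N$, $m$, $e$.

Write $Q=k[[z_1,\dots,z_N]]$. The homomorphism $\mathbb Z[z]\to Q$ is regular, so by Popescu's theorem \cite[Tag~07GC]{St} $Q$ is a filtered colimit of smooth $\mathbb Z[z]$-algebras. By \cite[\S8 and 17.7.8]{EGA4} our data are obtained by base change from a smooth $\mathbb Z[z]$-algebra $Q_0$, an ideal $I_0$ generated up to radical by $m$ elements, and an affine scheme $X_0$ of finite type over $Q_0/I_0$ which is \'etale outside $V(z)$. The image of $x$ in $X_0$ is the generic point of an $e$-dimensional component of a fiber. It lies in the closure of $X_0\setminus V(z)$, because $\dim\OO_{X,x}>0$. Replace $X_0$ by the schematic closure of $X_0\setminus V(z)$.

The points of $X_0$ at which the fiber has dimension exactly $e$ form a nonempty locally closed set. It contains a closed point $x_1$ of $X_0$, whose residue field is finite, say of characteristic $p$. The image $y_1\in\Spec Q_0$ of $x_1$ lies in $V(z)$, since $e>0$. Choose a regular system of parameters $p,z_1,\dots,z_N,w_1,\dots,w_b$ at $y_1$. Every component of $X_0$ through $x_1$ is generically \'etale over a component of $V(I_0)$, so by the dimension formula it has dimension at least $N+b+1-m$ at $x_1$. Hence every component of $X_1=X_0\cap V(p,w)$ through $x_1$ has dimension at least $N-m>e$.

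Let $x'$ be the generic point of an $e$-dimensional component, through $x_1$, of the fiber over $y_1$. We have shown that $\dim\OO_{X_1,x'}>0$. The completion of $(Q_0)_{y_1}/(p,w)$ is $k(y_1)[[z]]$. The base change of $X_1$ to this ring, with the point $x'$, is the required counterexample.

\emph{Step 2. A cohomological functor.}
Let now $k$ have characteristic $p>0$. There is a local flat extension of $Q$ whose closed fiber is a perfect field \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA3}. We pass to its completion and replace $x$ by a generic point of the new closed fiber above $x$. So we may assume that $k$ is perfect. Then $Q$ is the quotient of
\[
P=W(k)[[z_1,\dots,z_N]]
\]
by a principal ideal, where $W(k)$ is the ring of Witt vectors. We now write $I$ for the preimage of $I$ in $P$. It is generated up to radical by $r=m+1$ elements $g_1,\dots,g_r$, and
\begin{equation}\label{eq4}
\dim P-r-e=N+1-r-e\geq3 .
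\end{equation}

Let $\fm$ be the maximal ideal of $P$ and put $P_a=P/I^a$. Let $B_1$ be the coordinate ring of $X$ modulo its $\fm$-torsion. Its spectrum contains $x$, because $\dim\OO_{X,x}>0$. Lemma~\ref{thick} gives $P_a$-algebras $B_a$ and homomorphisms $B_{a+1}\to B_a$ for $a\geq1$. Let $O_a$ be the local ring of $B_a$ at $x$, with residue field $\kappa_a$ and punctured spectrum $U_a$. The maps $O_{a+1}\to O_a$ are finite, and each $\kappa_a$ is finitely generated of transcendence degree $e$ over $k$. The scheme $U_a$ is a localization of an \'etale $P_a$-scheme, and $U_a=U_{a+1}\otimes P_a$. If $\fq\in U_a$ lies over $\fp\subset P$, the dimension formula \cite[Theorem~15.6]{Ma2} gives
\begin{equation}\label{eq5}
\dim O_a/\fq=\dim P/\fp-e .
\end{equation}
For a minimal prime $\fq$ one has $\hgt\fp\leq r$, so $\dim O_a\geq3$.

Let $\mathcal D$ be the bounded derived category of finite $P$-modules killed by a power of $I$. It is equivalent to the full subcategory of the bounded derived category of finite $P$-modules consisting of complexes with cohomology supported on $V(I)$ \cite[Lemma~2.1]{Or}. The same holds over $\bar P=P/pP$. For a bounded complex $M$ of finite $P_a$-modules put
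\[
T^i(M)=H^i(U_a,\,M\otimes_{P_a}\OO_{U_a}).
\]
This is an $O_a$-module, and increasing $a$ only restricts the scalars. Since $U_a$ is flat over $P_a$, the $T^i$ form a cohomological functor on $\mathcal D$. Any finite diagram in $\mathcal D$ is sent to a diagram of $O_a$-modules for all large $a$.

For an $O_a$-module $H$ put
\[
\lambda(H)=\frac{\operatorname{length}_{O_a}H}{[\kappa_1:\kappa_a]}\in[0,\infty].
\]
This number does not change when $a$ is increased. It is additive in exact sequences and vanishes only for $H=0$.

\emph{Step 3. Finiteness.}
Let $K\in\mathcal D$ be the Koszul complex of $g_1,\dots,g_r$ over $P$, placed in degrees $-r,\dots,0$. We claim that for large $a$ the $O_a$-module $T^0(K)$ is finite and $T^1(K)$ has finite length.

Represent $K$ by a bounded complex $L$ of finite $P_a$-modules, and let $G=L\otimes_{P_a}O_a$, taken term by term. Let $\fq\in U_a$ lie over $\fp$. Since $P_\fp$ has depth $\hgt\fp$, one has $H^j_\fp(K_\fp)=0$ for $j<\hgt\fp-r$. The homomorphism $(P_a)_\fp\to(O_a)_\fq$ is flat and its closed fiber is a field, so $H^j_\fq(G_\fq)=0$ in the same range. By \eqref{eq4} and \eqref{eq5},
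\[
H^j_\fq(G_\fq)=0\qquad\text{if }\ j+\dim O_a/\fq\leq2 .
\]
Write $O_a$ as a quotient of a regular local ring $\Lambda$ of dimension $c$. Local duality at the primes $\fq$ now shows that $\Ext^{c-i}_\Lambda(G,\Lambda)$ is supported at the closed point for $i\leq2$. By local duality at the closed point, $H^i_x(G)$ has finite length for $i\leq2$. The module $H^1(G)$ also has finite length, because $H^1(K)=0$ and $U_a$ is flat over $P_a$. The claim follows from the exact sequences
\[
H^i(G)\longrightarrow T^i(K)\longrightarrow H^{i+1}_x(G).
\]
Put $\ell=\lambda(T^1(K))<\infty$.

\emph{Step 4. An upper bound.}
For $j\geq0$ let $K_j$ be the Koszul complex of $g_1^{p^j},\dots,g_r^{p^j}$, and let $\bar K_j=K_j\otimes_P\bar P$. There are natural maps $K_{j+1}\to K_j$, equal to the identity in degree $0$ and to multiplication by the $g_i^{p^{j+1}-p^j}$ in degree $-1$. Let $\alpha_j:\bar K_{j+1}\to\bar K_j$ be their reductions, and put
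\[
C_j=\operatorname{coker}\bigl(T^0(\alpha_j):T^0(\bar K_{j+1})\to T^0(\bar K_j)\bigr).
\]

Make $P$ an algebra over $\mathbb Z[t]=\mathbb Z[t_1,\dots,t_r]$ by $t_i\mapsto g_i$. Then $K_j=P\otimes^{L}_{\mathbb Z[t]}Z_j$, where $Z_j=\mathbb Z[t]/(t_1^{p^j},\dots,t_r^{p^j})$. Monomial ideals filter $Z_j$ with $p^{jr}$ quotients isomorphic to $Z_0$. They filter the kernel of $Z_{j+1}\to Z_j$ with $p^{(j+1)r}-p^{jr}$ such quotients. The long exact sequences therefore give
\begin{gather*}
\lambda(T^1(K_j))\leq p^{jr}\ell,\\
\lambda\bigl(\operatorname{coker}(T^0(K_{j+1})\to T^0(K_j))\bigr)\leq(p^{(j+1)r}-p^{jr})\ell .
\end{gather*}
The cokernel of $T^0(K_j)\to T^0(\bar K_j)$ embeds in $T^1(K_j)$, since $\bar K_j$ is the cone of multiplication by $p$ on $K_j$. The composition $K_{j+1}\to K_j\to\bar K_j$ factors through $\alpha_j$. Hence
\begin{equation}\label{eq6}
\lambda(C_j)\leq p^{(j+1)r}\ell .
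\end{equation}

\emph{Step 5. The Frobenius map.}
Let $F$ denote the Frobenius endomorphism and $F_*$ restriction of scalars along it. The relative Frobenius of an \'etale morphism is an isomorphism. So for a complex $M$ of $P_a/pP_a$-modules the map
\[
F_*M\otimes\OO_{U_a}\longrightarrow F_*(M\otimes\OO_{U_a}),\qquad F_*u\otimes b\longmapsto F_*(u\otimes b^p),
\]
is an isomorphism. Thus $T^i(F_*M)=F_*T^i(M)$, functorially in $M$. Since $[\kappa_a:\kappa_a^p]=p^e$, one has $\lambda(F_*H)=p^e\lambda(H)$.

Now $\alpha_{j+1}=F^*\alpha_j$, and $F_*\bar P$ is free of rank $p^N$ over $\bar P=k[[z]]$. Hence $F_*\alpha_{j+1}=\alpha_j\otimes_{\bar P}F_*\bar P$ is a direct sum of $p^N$ copies of $\alpha_j$. It follows that $p^e\lambda(C_{j+1})=p^N\lambda(C_j)$, so
\[
\lambda(C_j)=p^{j(N-e)}\lambda(C_0).
\]
By \eqref{eq4} one has $N-e>r$. Comparing with \eqref{eq6} as $j\to\infty$ we obtain $C_0=0$.

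\emph{Step 6. Conclusion.}
Since $\dim O_1\geq3$, there is $\fq\in U_1$ with $p\in\fq$ and $\dim O_1/\fq=1$. Let $\fp$ be its preimage in $P$. The augmentation $\bar K_0\to P/\fp$ and evaluation at $\fq$ give a map
\[
T^0(\bar K_0)\longrightarrow T^0(P/\fp)=\Gamma(U_1,\OO_{U_1}/\fp\OO_{U_1})\longrightarrow k(\fq).
\]
Let $H$ be its image. By Step~3 and the exact sequence $T^0(K)\to T^0(\bar K_0)\to T^1(K)$, it is a finite $O_a$-module for some $a$. It contains $1$, which is the image of $1\in H^0(\bar K_0)$.

Consider the commutative square
\[
\begin{CD}
\bar K_0\otimes_{\bar P}F_*\bar P=F_*\bar K_1 @>{F_*\alpha_0}>> F_*\bar K_0\\
@VVV @VVV\\
(P/\fp)\otimes_{\bar P}F_*\bar P @>>> F_*(P/\fp),
\end{CD}
\]
whose bottom arrow is $u\otimes F_*v\mapsto F_*(u^pv)$. Apply $T^0$ and evaluate at $\fq$. The top arrow becomes surjective, because $C_0=0$. Therefore
\begin{equation}\label{eq7}
H=\sum_{\gamma\in H}P\gamma^p .
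\end{equation}

By the Krull--Akizuki theorem there is a discrete valuation ring $D$ of $k(\fq)$ which dominates $O_1/\fq$ and whose residue field $\kappa$ is finite over $\kappa_1$. The valuation is bounded below on $H$, and $H$ is stable under $p$-th powers by \eqref{eq7}. So $H\subset D$. Let $\bar H$ be the image of $H$ in $\kappa$. It is a $k$-vector space containing $\kappa_a$. Since $k$ is perfect, \eqref{eq7} shows that every element of $\bar H$ is the $p$-th power of an element of $\bar H$. Hence $\kappa_a\subset\bigcap_j\kappa^{p^j}$. This intersection is algebraic over $k$, because $\kappa$ is finitely generated over $k$. So $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{purity}]
Base change to $\hat R$ does not alter the closed fiber or $\dim\OO_{X,x}$, and it preserves the hypotheses. So let $R=Q/I$ as in Proposition~\ref{prop}, with $m=N-\dim R+\df R$. The morphism $f$ is \'etale at the generic points of $\Spec\OO_{X,x}$, so the dimension inequality \cite[Theorem~15.5]{Ma2} gives
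\[
e\leq\dim R-\dim\OO_{X,x}\leq\dim R-\df R-3=N-m-3 .
\]
Hence $e=0$. Thus $x$ is both a generic and a closed point of its fiber, so it is isolated there.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{main}]
We return to the notation of Step~3 of the proof of Theorem~\ref{main} and assume (v). Suppose $E\neq\emptyset$, and let $x'$ be a generic point of $E$. We saw that $y\in\Sigma$ and that $f$ is not quasi-finite at $x$. By (v) and \eqref{eq2},
\[
\dim\OO_{X',x'}\geq\delta(y)+3 .
\]

We claim that $\df\OO_{Y',y'}\leq\delta(y)$. For the first choice of $\delta(y)$ this follows from \eqref{eq3}. For the second choice, let $Q'$ be the local ring of $Q\otimes_AD$ at $y'$. It is regular, being a local ring of a smooth $D$-algebra. By \eqref{eq1} the rings $\OO_{Y',y'}$ and $Q'/IQ'$ have the same completion. Furthermore
\[
\dim Q'-\dim Q'/IQ'=\dim Q-\dim Q/I.
\]
Indeed, by flatness both differences can be computed on the closed fibers over $D$ and $A$, and the extension from $k$ to $k'$ raises the two dimensions by the same amount. The claim follows.

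The morphism $f'$ is a local isomorphism at every proper generization of $x'$. By Theorem~\ref{purity}, applied over $\OO_{Y',y'}$, it is quasi-finite at $x'$. This contradicts $x'\in E$. Hence $E=\emptyset$, the fiber $f^{-1}(y_0)$ is finite, and $X_{\red}\to Y$ is an isomorphism by Step~2.
\end{proof}

\section{The criterion for extending morphisms}\label{s2}

We now deduce the two theorems of the Introduction from Theorem~\ref{main}.

\begin{proof}[Proof of Theorem \ref{t1}]
We first show that $f^{-1}(U)$ is dense in every fiber $X_s$. Let $X_i$ be a component of $X$ and $S_i$ the closure of its image in $S$. A nonempty open subset of $X_i$ is isomorphic to an open subset of $Y$, so $\dim X_i=\dim S_i+d$. Therefore every component $C$ of $X_s$ has dimension at least $d$. If $C$ missed $f^{-1}(U)$, it would map into $Y_s\setminus U$, which has dimension less than $d$. Then $C\subset E_s$, contrary to Condition~(b). In particular $X_s$ has pure dimension $d$ if it is nonempty.

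Let $y_0\in f(X)$ be a closed point and $s_0=h(y_0)$. We apply Theorem~\ref{main} to $A=\OO_{S,s_0}$, $R=\OO_{Y,y_0}$ and $X_R=X\times_Y\Spec R$. The ring $\hat A$ is reduced, since $A$ is reduced and excellent. The closed fiber is geometrically normal, since $k(s_0)$ is algebraically closed. Assumptions (i) and (ii) are clear. By the first paragraph, the closed fiber of $X_R\to\Spec A$ has a dense open subset isomorphic to an open subset of the irreducible scheme $\Spec\OO_{Y_{s_0},y_0}$. This gives (iii). Condition~(a) gives (iv), with $s$ any generic point of $\Spec A$.

By the definition of the defect we may take $\delta(y)=\delta$ for all $y\in\Sigma$. If $f$ is not quasi-finite at a point $x$ over $\Sigma$, then the closure of $x$ lies in $E_{s_0}\cap f^{-1}(\Sing Y_{s_0})$. So $\dim\OO_{X_{s_0},x}\geq\delta+2$ by Condition~(c), and (v) holds. In Cases (1) and (2) the corresponding cases of Theorem~\ref{main} apply instead.

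Since $X_R$ is reduced, $X_R\to\Spec R$ is an isomorphism. Hence $f$ is an isomorphism over a neighborhood of every closed point of $f(X)$, so it is an open embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The graph of $\varphi$ is closed in $U\times_SP$, so it equals $f^{-1}(U)$. Under the stated conditions $f$ is an open embedding by Theorem~\ref{t1}. It is proper and its image contains the dense set $U$, so it is an isomorphism. The composition of $f^{-1}$ with the projection to $P$ extends $\varphi$. Conversely, the graph of any extension is closed and contains the graph of $\varphi$ as a dense subset, so it equals $X$. Hence the extension is unique and $E=\emptyset$, so that (a), (b) and (c) hold.
\end{proof}

\section{Examples}\label{s3}

In the first three examples $S=\mathbb A^1$, and $f$ is not an open embedding.

\begin{example}\label{e1}
Let $Y=\mathbb A^d\times S$. The blow-up of a point satisfies Conditions (a) and (c) of Theorem~\ref{t1} and has $\dim E_s=d$ for one $s$. So the bound in (b) is optimal. For $d\geq2$ the blow-up of $\{0\}\times S$ satisfies (b) and (c), so (a) cannot be omitted.
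\end{example}

\begin{example}\label{e2}
Let $n\geq2$ and let $Y\subset\mathbb A^{2n}$ be the variety of $2\times n$ matrices of rank $\leq1$. It is Cohen--Macaulay of dimension $n+1$ and is singular only at $0$. It is the zero set of $2n-3$ polynomials \cite{BS}. Let $h$ be a general linear form. Then $h$ is flat with $d=n$ and has defect at most $\delta=n-2$. The fibers over $s\neq0$ are smooth. By Bertini's theorem the fiber over $0$ has an isolated singularity, so it is normal.

Let $U=Y\setminus\{0\}$, and let $X$ be the closure of the graph of the map $U\to\mathbb P^1$ which sends a matrix to its column space. Then $E=E_0=\mathbb P^1$. Conditions (a) and (b) hold, and
\[
\dim\bigl(E_0\cap f^{-1}(\Sing Y_0)\bigr)=1=d-\delta-1 .
\]
Taking products with affine spaces we see that the bound in (c) is optimal for all $\delta\geq0$ and $d\geq\delta+2$, even for projective $f$.

For $n=2$ the fibers are hypersurfaces, so the bound in Case~(2) is optimal. For $n\geq4$ the example shows that Cases (1) and (2) fail for Cohen--Macaulay fibers which are not complete intersections. Finally, at the generic point $x$ of $E$ one has $\dim\OO_{X,x}=n$, and $\df\OO_{Y,0}\leq n-2$. Theorem~\ref{purity} forces equality, so its bound is optimal for every value of $\df R$.
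\end{example}

\begin{example}\label{e3}
Let $Y\subset\mathbb A^6$ be the complete intersection $x_1y_1=x_2y_2=x_3y_3$. Its singular locus is the union of the six coordinate axes. Let $h$ be a general linear form. Its fibers are complete intersections of dimension $d=3$ with finitely many singular points. Let $X=\mathbb G_m^2\times\mathbb A^2$ and
\[
f(u,v,a,b)=(a,\,au,\,av;\ b,\,b/u,\,b/v).
\]
Then $f$ is an isomorphism over the fiberwise dense open set where $x_1x_2x_3\neq0$ or $y_1y_2y_3\neq0$. The set $E=E_0=\{a=b=0\}$ has dimension $2$, so Conditions (a) and (b) hold. Hence the bound in Case~(1) is optimal, and projectivity cannot be omitted in Case~(2).
\end{example}

We do not know whether ``projective'' can be weakened to ``proper'' in Case~(2). The criterion with Condition~(c) requires neither.

\begin{example}\label{e4}
Let $A$ be a Noetherian local ring such that $\hat A$ is not reduced, and let $R=\hat A[[T]]$. The closed fiber is regular with the same residue field as $A$, but $Y$ is not reduced. So the condition on $A$ in Assumption~(b) of Theorem~\ref{main} is necessary.

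Nor can the word ``geometrically'' be omitted there. Let $k$ have characteristic $p$, let $a\in k\setminus k^p$, and put
\[
A=k[[x,y]]/(x^p-ay^p),\qquad R=\bigl(A\otimes_kk(a^{1/p})\bigr)[[T]].
\]
Then $A$ is a complete domain and the closed fiber is regular, but $R$ is not reduced.
\end{example}

\end{document}
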